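\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\renewcommand\theenumi{(\alph{enumi})}
\renewcommand\labelenumi{\theenumi}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}

\begin{document}

\title{The $2$-closure of a solvable permutation group\\ in polynomial time}
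\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $2$-closure of a solvable permutation group can be computed in polynomial time. This completes the solution of the $m$-closure problem for solvable groups. We also determine the composition factors of such closures, apart from groups of bounded rank.
\end{abstract}

\section{Introduction}\label{intro}

Let $G$ be a permutation group on a set $\Omega$ of size $n$. The \emph{$m$-closure} $G^{(m)}$, introduced by Wielandt \cite{Wi}, is the largest subgroup of $\Sym(\Omega)$ having the same orbits on $\Omega^m$ as $G$. The orbits on $\Omega^2$ are called \emph{orbitals}. Thus $G^{(2)}$ is the automorphism group of the complete digraph whose arcs are coloured by the orbitals of $G$.

The \emph{$m$-closure problem} asks for generators of $G^{(m)}$, given generators of $G$. For $m=2$ it is a special case of the graph automorphism problem, so Babai's algorithm \cite{Ba} solves it in quasipolynomial time. Polynomial algorithms were found by Ponomarenko \cite{Po} for nilpotent groups, by Evdokimov and Ponomarenko \cite{EP} for groups of odd order, and by Ponomarenko and Vasil'ev \cite{PV20} for supersolvable groups. They are also known for $\frac32$-transitive groups \cite{VC} and for groups of rank $3$ \cite{Sk23}.

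For $m\ge3$ the $m$-closure of a solvable group is solvable \cite{OPVV}, and it can be computed in polynomial time when $m$ is fixed \cite{PV24}. These papers leave the case $m=2$ open. The obstacle is that $G^{(2)}$ may be far from solvable. For example $\AGL_1(q)^{(2)}=\Sym(q)$, and Skresanov \cite{Sk19} showed that nonabelian composition factors other than alternating groups occur as well. We settle the remaining case.

\begin{Thm}\label{main}
There is a deterministic algorithm which, given generators of a solvable group $G\le\Sym(\Omega)$, finds generators of $G^{(2)}$ in time polynomial in $|\Omega|$.
\end{Thm}

The proof identifies the composition factors that cause the difficulty.

\begin{Thm}\label{factors}
There is an absolute constant $d_0$ with the following property. If a composition factor of the $2$-closure of a solvable group has a section $\Alt(d_0)$, then it is $\Alt(q)$ for a prime power $q$, or it is $\PSL_d(k)$ for some $d$ and $k$. Every $\Alt(q)$ with $q\ge5$ a prime power, and every $\PSL_d(k)$ with $d\ge3$, is a composition factor of such a closure.
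\end{Thm}

Both proofs use the classification of finite simple groups. The exponent in Theorem \ref{main} is large, and we do not estimate it.

Our starting point is Somlai's proof that $Q_8\times\mathbb Z_p$ is a DCI-group for $p>3$ \cite{So}. There the blocks of a permutation group are divided into classes according to whether they can be moved independently. A cyclic subgroup is then brought to a standard form, one class at a time, by an element of the $2$-closure. Equivalence relations of this kind also appear in Dobson's work \cite{Do} and in the algorithm of \cite{PV20}.

We apply this idea to the large sections of $G^{(2)}$. Once a cyclic subgroup has been fixed in every class, what remains of the group can be computed by Luks's algorithm. Our classes may run through several levels of blocks, and their members may be related by a duality instead of a bijection. The main task is to prove that the classes exist and to find them without knowing $G^{(2)}$.

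Section \ref{tech} fixes the notation and lists the results that we quote. Section \ref{ideas} describes the local actions. Theorems \ref{main} and \ref{factors} are proved in Section \ref{general}, using one proposition on primitive groups whose proof is given in Section \ref{primitive}.

\section{Technical details}\label{tech}

Groups act on the right and logarithms are to base $2$. For a set $\Gamma$, we write $X_\Gamma$ for its stabilizer in the group $X$. The group induced by $X_\Gamma$ on $\Gamma$ is $X^\Gamma$, and the kernel of this action is $X_{(\Gamma)}$. Every $G$-invariant partition is $G^{(2)}$-invariant, since the corresponding equivalence relation is a union of orbitals. We use freely the polynomial algorithms for orbits, blocks, pointwise stabilizers, normal closures and preimages under actions \cite{SeB}.

\begin{de}
Fix a large absolute constant $d_0$ which is not a prime power. A group is \emph{tame} if it has no section isomorphic to $\Alt(d_0)$.
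\end{de}

Subgroups, quotients and extensions of tame groups are tame. We impose finitely many lower bounds on $d_0$, and implied constants do not depend on it. The alternating sections of $\GaL_d(k)$ have degree bounded in terms of $d$ alone \cite[Section 5.7]{DM}. Hence $d$ is large whenever $\PSL_d(k)$ is not tame.

We need the following known results.

\begin{description}
\item[(F1)] Fix $m$. Given $G,W\le\Sym(\Omega)$ such that $W$ has no section $\Alt(m)$, one can compute $W\cap G^{(2)}$ in polynomial time \cite{Lu,BCP}.

\item[(F2)] A solvable permutation group of degree $m$ has order at most $3^m$ \cite[Section 5.8]{DM}. A completely reducible solvable subgroup of $\GL(V)$, with $V$ finite, has order at most $|V|^{9/4}$ (P\'alfy and Wolf; see \cite[Section 3]{MW}).

\item[(F3)] Let $q$ be large. A solvable $2$-transitive group of degree $q$ lies in $\AGaL_1(q)$ \cite{Hu}. The point stabilizer of an affine $2$-transitive group of degree $q$ lies in some $\GaL_d(k)$ with $k^d=q$, where either $d=1$ or the stabilizer has a normal subgroup $\SL_d(k)$, $\Sp_d(k)$ or $G_2(k)<\Sp_6(k)$ (Hering; see \cite[Appendix 1]{Lie}).

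\item[(F4)] Let $X$ be a primitive group of large degree which is not affine and has a regular abelian subgroup $V$. Then $X$ preserves a product decomposition with $l\ge1$ coordinates, and $V=V_1\times\dots\times V_l$, where $V_i$ acts on the $i$th coordinate only. If $l=1$, then $X$ is $2$-transitive, and either it contains the alternating group or $X\le\PGaL_d(k)$ and $V$ is a Singer group \cite{Li}.

\item[(F5)] A subdirect product of nonabelian simple groups is a direct product of full diagonal subgroups with disjoint supports \cite{Sc}.

\item[(F6)] A primitive group of degree greater than $32$ which does not contain the alternating group has a regular orbit on subsets \cite{SeR}.
\end{description}

A primitive solvable group has the form $L=V\rtimes H$, where $V$ is elementary abelian and $H\le\GL(V)$ is irreducible. Any affine overgroup of $L$ has the same socle. Indeed, $V$ centralizes a nontrivial element of that socle, and $V$ is a self-centralizing minimal normal subgroup of $L$.

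\begin{lem}\label{isometry}
Let $|V|=q$ be a power of $p$, and let $C$ be a subgroup of the multiplicative group of a subfield of $\End(V)$. If $C$ preserves a nondegenerate $\F_p$-bilinear form, then $|C|\le\sqrt q+1$.
\end{lem}
\begin{proof}
The adjoint map inverts every element of $C$. So it induces an automorphism of order at most $2$ of the field $\F_p[C]$. If this automorphism is trivial, then $|C|\le2$. Otherwise $|C|$ divides $|\F_p[C]|^{1/2}+1$.
\end{proof}

The lemma applies to symplectic, quadratic and hermitian forms, on taking the trace of the associated sesquilinear form.

\section{Basic ideas}\label{ideas}

We first reduce primitive groups to those whose point stabilizer is primitive as a linear group. This kind of reduction goes back to \cite{EP}.

\begin{lem}\label{product}
Let $L=V\rtimes H$ be a primitive solvable group on $\Delta$. In time polynomial in $|\Delta|$ one can find an $L^{(2)}$-invariant product decomposition $\Delta=\Gamma_1\times\dots\times\Gamma_t$ and a tame group $Q\le\Sym(t)$ such that:
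\begin{enumerate}
\item $L$ permutes the coordinates transitively, and $L^{(2)}$ permutes them through a subgroup of $Q$;
\item $L^{\Gamma_1}$ is affine, and its point stabilizer is a primitive linear group;
\item $(L^{(2)})^{\Gamma_1}\le(L^{\Gamma_1})^{(2)}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $0\ne v\in V$, the spans of the connected components of the linear matroid $v^H$ form a direct decomposition $V=V_1\oplus\dots\oplus V_t$ whose summands are permuted transitively by $H$. Choose $v$ with $t$ maximal. The stabilizer of $V_1$ is primitive on $V_1$, since a vector in a summand of a finer decomposition would give more components. This proves (b).

The Hamming graph of the decomposition is a union of orbitals, so $L^{(2)}$ preserves the product structure. Part (c) follows by considering pairs of points that differ in the first coordinate only. By considering the set of coordinates in which two points differ, we see that $L$ and $L^{(2)}$ have the same orbits on sets of coordinates. In particular they have the same blocks on the coordinates.

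Take a maximal chain of such block systems. Let $Y\le X$ be the primitive groups, of degree $m$ say, induced by $L$ and $L^{(2)}$ at one step of the chain. They have the same orbits on subsets. Suppose that $m\ge d_0$. Since $|Y|\le m^{13/4}$ by (F2), $X$ does not contain $\Alt(m)$. By (F6) it has a regular orbit on subsets, so $X=Y$. We may therefore take for $Q$ the iterated wreath product which uses $Y$ when $m\ge d_0$ and $\Sym(m)$ otherwise.
\end{proof}

The next proposition is proved in Section \ref{primitive}. We take $d_0>c$ so large that the groups appearing in its conclusion are tame.

\begin{prop}\label{prim}
There is an absolute constant $c$ with the following property. Let $L=V\rtimes H$, where $H$ is a solvable primitive linear group and $|V|>c$. Suppose that $L$ is not $2$-transitive. Then $L^{(2)}=L$, or $L^{(2)}\le\AGaL_d(k)$ with $k^d=|V|$ and $d\le c$. Moreover, $L^{(2)}$ can be computed in time polynomial in $|V|$.
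\end{prop}

For the rest of this section, $L=V\rtimes H$ is a solvable $2$-transitive group on a set $\Gamma$ of size $q=p^f>d_0$. By (F3) we have $H\le\GaL_1(q)$. The $f$th powers of the elements of $H$ lie in $\GL_1(q)$, and there are at least $(q-1)/f^2>\sqrt q$ of them. So they generate a field $\F\subseteq\End(V)$ of order $q$, which depends only on $L$. Let $D=\AGaL_1(q)$ be the stabilizer of $V$ and $\F$. Two consequences will be used repeatedly.
\begin{itemize}
\item Every solvable subgroup of $\Sym(\Gamma)$ containing $L$ lies in $D$, since it has the same socle and the same field.
\item Every subfield of $\End(V)$ normalized by $H$ lies in $\F$, since it is centralized by the $f$th powers.
\end{itemize}
Accordingly, $\AGaL_d(k)$ will always refer to $V$ and the subfield of order $k$ in $\F$.

\begin{lem}\label{over}
Let $L\le X\le\Sym(\Gamma)$. Then either $X\ge\Alt(\Gamma)$, or $X\le\AGaL_d(k)$ with $k^d=q$, where $d\le4$ or $X\ge\ASL_d(k)$.
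\end{lem}
\begin{proof}
Apply (F4). If $V$ were a Singer group, then $q$ would be prime and $L=\AGL_1(q)$, whereas the normalizer of that Singer group has order $O(q\log q)$. So we may assume that $X$ is affine, and use (F3). In the symplectic and $G_2$ cases, $H$ preserves a symplectic form up to scalars and field automorphisms. Then $H\cap\F^*$ has a subgroup of order at least $(q-1)/(f^2k)$ consisting of isometries. Lemma \ref{isometry} gives $d\le4$.
\end{proof}

An overgroup of $L$ which is not tame therefore has one of the \emph{types} in the following table. In the linear type $\PSL_d(k)$ is not tame, so $d$ is large.
\[
\begin{array}{l|cccc}
\text{type}&\Sigma&\Sigma^*&S&u\\ \hline
\text{alternating}&\Sym(\Gamma)&\Sym(\Gamma)&\Alt(\Gamma)&x\mapsto\omega^2x\\
\text{linear }(d,k)&\AGaL_d(k)&\PGaL_d(k)&\PSL_d(k)&x\mapsto yx^k
\end{array}
\]
Here $\Gamma$ is identified with $\F$, the element $\omega$ generates $\F^*$, and $y$ has norm $\epsilon=(-1)^{d-1}$ over $\F_k$.

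Let $\rho:\Sigma\to\Sigma^*$ be the natural map. Its kernel is solvable, and $\Sigma^*$ has index at most $2$ in $\Aut(S)$. The group $E=\rho(D)$ contains every solvable subgroup of $\Sigma^*$ that contains $\rho(L)$.

In the linear type, the maps $1,u,\dots,u^{d-1}$ are linearly independent over $\F$, and $u^d=\epsilon$. Thus $u$ is a cyclic matrix with characteristic polynomial $X^d-\epsilon$, and $\det u=1$. In both types we put $U=\langle\rho(u)\rangle\le E\cap S$.

\begin{lem}\label{cyclic}
\begin{enumerate}
\item Every automorphism of $S$ maps $U$ to an $S$-conjugate of $U$.
\item The preimage of $N_{\Sigma^*}(U)$ in $\Sigma$ is solvable. The elements of $\Sigma$ that conjugate $U$ to a given subgroup can be listed in time polynomial in $q$.
\item If $N_S(U)\le Y\le S$ and $\rho(L)$ normalizes $Y$, then $Y=S$.
\end{enumerate}
\end{lem}
\begin{proof}
For (c), let $X$ be the preimage of $Y\rho(L)$ in $\Sigma$. It suffices to show that $\rho(X)\ge S$, because $\rho(X)/Y$ is solvable and $S$ is perfect.

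Consider first the alternating type. The normalizer of $U$ contains an odd permutation, namely $x\mapsto\omega x$ if $q$ is odd, and inversion on $\F^*$ if $q$ is even. This gives (a). The permutation $u$ has one fixed point and at most two further cycles. So its centralizer is solvable, and a conjugating element is determined by the image of $u$ and the images of two points. This gives (b). All bijective power maps of $\F$ normalize $U$. At least $\varphi(q-1)/2>f$ of them are even, and only $f$ of them are additive. So $X$ is not affine, and (c) follows from Lemma \ref{over}.

Now consider the linear type. Field automorphisms and the inverse transpose map send $u$ to cyclic matrices with the same characteristic polynomial, hence to $\GL_d(k)$-conjugates of $u$. The centralizer of $u$ in $\GL_d(k)$ is the abelian group $\F_k[u]^*$. Since $X^d-\epsilon$ is a $p^s$th power of a separable polynomial for some $s$, the determinant maps this centralizer onto $\F_k^*$. This gives (a) and the solvability in (b). A conjugating semilinear map is determined by its field automorphism, the image of $u$, and the image of a cyclic vector. There are polynomially many choices for these.

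The proportion of units in $\F_k[u]$ is at least $(2/3)^d$ if $k\ge3$, and at least $\frac12(3/4)^{d/2}$ if $k=2$. So $X$ contains at least $k^{5d/8-2}$ elements of $\F_k[u]$, namely the units of determinant $1$. Let $1<e\mid d$. An element $\sum_{i<d}c_iu^i$ with $c_i\in\F_k$ normalizes $\F_{k^e}$ only if all $i$ with $c_i\ne0$ are congruent modulo $e$. There are at most $dk^{d/2}<k^{5d/8-2}$ such elements. Hence $X$ normalizes no proper extension of $\F_k$ inside $\F$. The field supplied for $X$ by Lemma \ref{over} is therefore contained in $\F_k$, and $X\ge\ASL_d(k)$.
\end{proof}

\begin{de}
The \emph{coarse mark} on $\Gamma$ consists of $V$ and the subfield of $\F$ of order $p^{f/e}$, where $e=\gcd(f,d_0!)$. A \emph{fine mark} of a given type consists of an $S$-conjugate of $U$, together with $V$ and $\F_k$ if the type is linear.
\end{de}

The automorphism group of the coarse mark is $\AGaL_e(p^{f/e})$. It contains $D$ and, by Lemma \ref{over}, every tame overgroup of $L$. The automorphism group of a fine mark is solvable. Thus there is a constant $d_1$ such that none of these groups has a section $\Alt(d_1)$. All isomorphisms between two marks can be listed in time polynomial in $q$.

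\section{Main result for arbitrary solvable groups}\label{general}

Let $G\le\Sym(\Omega)$ be solvable and put $A=G^{(2)}$. We describe the composition factors of $A$ that are not tame, attach to each of them a class of local actions, and then give the algorithm.

\subsection{Step 1}

Compute a chain of $G$-invariant partitions $\mathcal P_0,\dots,\mathcal P_r$, beginning with the orbits of $G$ and ending with the singletons, as follows. To obtain $\mathcal P_{j+1}$ from $\mathcal P_j$ we split the parts in one $G$-orbit, called the \emph{nodes of level $j$}. The splitting is chosen so that the stabilizer in $G$ of a node $\nu$ is primitive on the set $\Delta_\nu$ of parts into which $\nu$ is split. Clearly $A^{\Delta_\nu}\le(G^{\Delta_\nu})^{(2)}$.

Apply Lemma \ref{product} at one node of each level, and transport the result by $G$. We call the factors $\Gamma$ of $\Delta_\nu$ the \emph{components} at $\nu$, and regard each of them as a partition of $\nu$. Both $G$ and $A$ permute the components of each level transitively. The group $A_\nu$ permutes the components at $\nu$ through a tame group, and $A^\Gamma\le(G^\Gamma)^{(2)}$. For computations we add the nodes, the components and their points to the permutation domain.

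Call $\Gamma$ \emph{giant} if $G^\Gamma$ is $2$-transitive and $|\Gamma|>d_0$. For every other component, $(G^\Gamma)^{(2)}$ is tame and can be computed, by Proposition \ref{prim} and because $|\Gamma|\ne d_0$. Call $\Gamma$ \emph{large} if $A^\Gamma$ is not tame. A large component is giant and has a type. We write $S_\Gamma$, $E_\Gamma$ and $\rho_\Gamma:A_\Gamma\to\Aut(S_\Gamma)$ for the objects of Section \ref{ideas}, with $L=G^\Gamma$. A normal subgroup of $A_\Gamma$ has image under $\rho_\Gamma$ either trivial or containing $S_\Gamma$.

Let $K_j$ be the kernel of $A$ on $\mathcal P_j$, so that $K_0=A$ and $K_r=1$. Let $K_j'$ be the kernel of $K_j$ on the set of components of level $j$. Then $K_j/K_j'$ is tame. Call level $j$ \emph{principal} if its components $\Gamma$ are large and $\rho_\Gamma(K_j')\ge S_\Gamma$. If $j$ is not principal, then $K_j/K_{j+1}$ is tame.

Suppose that $j$ is principal. Map $K_j'$ to $\prod_\Gamma\Aut(S_\Gamma)$, the product being over the components of level $j$. Let $M_j'$ be the kernel and $M_j$ the preimage of $\prod_\Gamma S_\Gamma$. These are normal subgroups of $A$, and $K_j/M_j$ and $M_j'/K_{j+1}$ are tame. The group $M_j/M_j'$ is subdirect in $\prod_\Gamma S_\Gamma$, as it contains the last term of the derived series of $K_j'/M_j'$. By (F5),
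\begin{equation}\label{scott}
M_j/M_j'=\prod_{i\in I_j}T_i,
\end{equation}
where each $T_i$ is a full diagonal subgroup. We take the index sets $I_j$ to be disjoint. Note that $K_l$ centralizes $M_j/M_j'$ for $l>j$.

Let $G_i$ be the normalizer of $T_i$ in $G$, and let $\Gamma$ lie in the support of $T_i$. The group induced by $G_i$ on $T_i\cong S_\Gamma$ is solvable and contains $\rho_\Gamma(G_\Gamma)$. Its intersection with $\Sigma^*$ therefore lies in $E_\Gamma$. With $q=|\Gamma|$, its order is at most
\[
h=\begin{cases}2q^2\log q&\text{in the alternating type},\\ 2q\log q&\text{in the linear type}.\end{cases}
\]

The following lemma says that fixing a point of $\Omega$ does very little damage to \eqref{scott}. It is here that the solvability of $G$ is used most strongly.

\begin{lem}\label{label}
Let $j$ be principal and $z\in\Omega$. The image of $(M_j)_z$ in $M_j/M_j'$ is $\prod_iT_i(z)$, where $T_i(z)$ is either $T_i$ or, in the alternating type only, a point stabilizer $\Alt(q-1)$.
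\end{lem}
\begin{proof}
Put $M=M_j$ and let $T$ be the common isomorphism type of the $T_i$. For $w\in\Omega$, let $Y(w)$ be the image of $M_w$ in \eqref{scott}, and let $Y_i(w)$ be its projection to $T_i$.

Let $z'\in z^M$, let $O$ be the $M$-orbit of $(z,z')$, and let $G^*$ be the stabilizer of $O$ in $G$. The set $O$ is a block for $A$ inside an orbital, and $G$ is transitive on that orbital. So $G^*$ is transitive on $O$. By (F2), for every $G^*$-invariant set $J\subseteq I_j$,
\begin{equation}\label{order}
G^*\text{ induces on }\prod_{i\in J}T_i\text{ a group of order at most }(3h)^{|J|}.
\end{equation}

\emph{The projections.} Let $n_i$ be the length of the orbit of the pair $(Y_i(z),Y_i(z'))$ under conjugation by $T_i$. These numbers are the same for all members of $O$, so $J=\{i:n_i=n_{i_0}\}$ is $G^*$-invariant for each $i_0$. As $(w,w')$ runs over $O$, we obtain $n_{i_0}^{|J|}$ families $(Y_i(w),Y_i(w'))_{i\in J}$, and $G^*$ permutes them transitively. Hence $n_{i_0}\le3h$. As $z'$ varies, $Y_i(z')$ runs over all conjugates of $Y_i(z)$. So every orbital of $T_i$ on the cosets of $R=N_{T_i}(Y_i(z))$ has size at most $3h$.

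In the alternating type, $|T_i:R|\le3h<\binom q3$. By \cite[Theorem 5.2A]{DM}, $R$ is $T_i$ or a point stabilizer, or it stabilizes a $2$-set. The last case would give an orbital of size at least $\binom q2\binom{q-2}2>3h$.

In the linear type, every nontrivial character of $T$ has degree at least $\mu=k^{d-1}-1$ \cite[Theorem 5.3.9]{KL}. A transitive action of degree $N>1$ therefore has rank at most $1+(N/\mu)^2\le2N^2/\mu^2$. So it has an orbital of size at least $\mu^2/2>3h$, and we conclude that $R=T_i$.

In both types $R$ is simple, so $Y_i(z)$ is $R$ or $1$.

\emph{No projection is trivial.} From now on take $z'=z$. The set $J=\{i:Y_i(z)=1\}$ is $G^*$-invariant; suppose that it is not empty. Consider the orbits on $z^M$ of the preimage in $M$ of $\prod_{i\notin J}T_i$. They are permuted regularly by $\prod_{i\in J}T_i$ and transitively by $G^*$. The elements of $G^*$ that centralize $\prod_{i\in J}T_i$ act on them as a solvable subgroup of the centralizer of this regular group, which is isomorphic to $T^{|J|}$. By \eqref{order} we get $|T|\le3hs$, where $s$ is the largest order of a solvable subgroup of $T$. But (F2) gives $s\le3^q$ in the alternating type. In the linear type it gives $s\le k^{d(d-1)/2}q^{9/4}$, on factoring out the largest normal $p$-subgroup. Both bounds contradict $|T|\le3hs$.

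\emph{There are no diagonals.} By (F5), $Y(z)$ is a direct product of full diagonal subgroups of $\prod_iY_i(z)$. Let $J$ be the union of those supports which have size at least $2$. It is $G^*$-invariant. The projection of $Y(z)$ to $\prod_{i\in J}T_i$ has at least $(|T|/q)^{|J|/2}$ conjugates in that group, and $G^*$ permutes them transitively. Since $|T|/q>9h^2$, it follows from \eqref{order} that $J$ is empty.
\end{proof}

Let $\Gamma$ be any component, at a node $\nu$, and let $z\in\nu$. The group $(M_j)_z$ permutes the components at $\nu$ through a tame group. On the other hand, $\prod_iT_i(z)$ has no nontrivial tame quotient, because $q>d_0$. Hence
\begin{equation}\label{cover}
\text{the elements of $M_j$ fixing both $z$ and $\Gamma$ map onto }\prod_iT_i(z).
\end{equation}

\subsection{Step 2}

We now attach every large component, on whatever level, to exactly one of the groups $T_i$.

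\begin{lem}\label{link}
Let $\Gamma$ be a large component of level $l$. There are a unique principal level $j$ and a unique $i\in I_j$ with the following properties. The group $(M_j)_\Gamma$ maps onto a subgroup of \eqref{scott} containing $T_i$, and $\rho_\Gamma$ induces an isomorphism $\iota_\Gamma:T_i\to S_\Gamma$. Moreover, $j\le l$, the group $A_\Gamma$ normalizes $T_i$, and $\iota_\Gamma$ identifies its action on $T_i$ with $\rho_\Gamma$.
\end{lem}
\begin{proof}
Refine the normal series $(K_j)$ by inserting the groups $M_j$ and $M_j'$. Intersect it with $A_\Gamma$ and apply $\rho_\Gamma$. There is exactly one step at which the image changes from a group containing $S_\Gamma$ to the trivial group. The corresponding factor is not tame, so it is $M_j/M_j'$ for a principal $j$. We have $j\le l$, since $K_{l+1}$ acts trivially on $\Gamma$.

Thus $\rho_\Gamma$ factors through the image $Y$ of $(M_j)_\Gamma$ in \eqref{scott}. Take $z$ in the node of $\Gamma$. By \eqref{cover}, $Y$ contains $\prod_iT_i(z)$. As $\Alt(q-1)$ is maximal in $\Alt(q)$, we get $Y=\prod_iY_i$ with $Y_i\in\{T_i(z),T_i\}$. The image of $Y$ is a product of nonabelian simple groups lying between $S_\Gamma$ and $\Aut(S_\Gamma)$. So one $Y_i$ maps isomorphically onto $S_\Gamma$, and the others map trivially.

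Suppose that $Y_i\ne T_i$. Then $S_\Gamma\cong Y_i=T_i(z)$ is alternating, so $S_\Gamma=\Alt(\Gamma)$. By \eqref{cover} this group fixes the point of $\Gamma$ containing $z$, which is absurd. Hence $Y_i=T_i$. The construction commutes with conjugation by $A$, which gives the remaining assertions.
\end{proof}

We say that $\Gamma$ is \emph{linked} to $T_i$, and to level $j$. The components linked to $T_i$ form its \emph{class}. They all have the same type, and they include the support of $T_i$. The components linked to level $j$ form an $A$-invariant set, and hence a union of levels.

If $\Gamma$ is linked to $T_i$, then $E_\Gamma$ corresponds under $\iota_\Gamma$ to a subgroup $E_i\le\Aut(T_i)$ which \emph{does not depend on $\Gamma$}. Indeed, let $\Gamma'$ be in the same class, and identify both groups with subgroups of $\Aut(T_i)$. Each of $E_\Gamma$ and $E_{\Gamma'}$ contains the intersection of $\Sigma^*$ with the group induced by $G_i$. So $E_{\Gamma'}$ is a solvable overgroup of $\rho_\Gamma(G_\Gamma)$ in $\Sigma^*$, and $E_{\Gamma'}\le E_\Gamma$. The reverse inclusion is symmetric.

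The next lemma shows that a small part of $M_j$ suffices to recognize the classes.

\begin{lem}\label{detect}
Let $j$ be principal, and let $B\le K_j$ contain the preimage in $M_j$ of $\prod_{i\in I_j}(E_i\cap T_i)$. Let $\Gamma_0$ be a component of level $j$, linked to $T_i$, and let $\Gamma$ be any component.
\begin{enumerate}
\item $\Gamma$ is linked to $T_i$ if and only if $\rho_{\Gamma_0}$ is trivial on $B_{\Gamma_0}\cap B_{(\Gamma)}$.
\item Suppose that $\Gamma$ is linked to $T_i$ and $x\in E_i\cap T_i$. Then some $b\in B_{\Gamma_0}\cap B_\Gamma$ satisfies $\rho_{\Gamma_0}(b)=\iota_{\Gamma_0}(x)$, and every such $b$ satisfies $\rho_\Gamma(b)=\iota_\Gamma(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (b) and the ``only if'' part of (a) follow from Lemma \ref{link}. Suppose that $\Gamma$ is not linked to $T_i$, and take $z$ in the node of $\Gamma$. Let $N$ be the preimage of $T_i(z)$ in $(M_j)_\Gamma$, and put $N'=(M_j')_\Gamma$. By \eqref{cover}, $N/N'\cong T_i(z)$.

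We claim that $N^\Gamma/N'^\Gamma$ is tame. This is clear if $\Gamma$ is not large. If $\Gamma$ is linked to a factor on a level at most $j$, then $N$ centralizes that factor, so $\rho_\Gamma(N)=1$ and $N^\Gamma$ is solvable. If $\Gamma$ is linked to a level $l>j$, then $N'\ge(M_l)_\Gamma$, so $\rho_\Gamma(N')\ge S_\Gamma$ and the quotient is solvable. This proves the claim.

Since $T_i(z)$ is simple and not tame, it follows that $N=N'N_{(\Gamma)}$. So some $b\in N_{(\Gamma)}$ maps to a nontrivial element of $E_i\cap T_i(z)$. Such an element exists, because a point stabilizer in $\AGaL_1(q)$ contains nontrivial even permutations. Then $b\in B_{\Gamma_0}\cap B_{(\Gamma)}$ and $\rho_{\Gamma_0}(b)\ne1$.
\end{proof}

\subsection{Step 3}

The algorithm uses one subroutine.

\begin{lem}\label{run}
Suppose that every giant component of level at least $j$ carries a mark, and that the marks on each level are isomorphic. In polynomial time one can compute a subgroup of $K_j$ which contains all elements of $K_j$ that preserve the marks.
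\end{lem}
\begin{proof}
For each level $l\ge j$, fix a model node and a model component. If the components are giant, let $R_l$ be the automorphism group of the mark on the model component. Otherwise let $R_l$ be the $2$-closure of the group induced on it by $G$. Let $Q_l$ be the group from Lemma \ref{product}.

Number the components at each node by means of an element of $G$ that carries it to the model node. Identify each component with the model, by an isomorphism of marks if it is giant, and by an element of $G$ otherwise. Recall that $A=A_\nu G=A_\Gamma G$. So an element of $K_j$ that preserves the marks induces only elements of $R_l\wr Q_l$ between the sets $\Delta_\nu$ of level $l$.

All such elements therefore lie in a known direct product, over the parts of $\mathcal P_j$, of iterated wreath products of the groups $R_l\wr Q_l$. This group has no section $\Alt(\max(d_0,d_1))$. We intersect it with $A$ using (F1).
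\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We compute $K_r=1,K_{r-1},\dots,K_0=A$ in turn. Assume that $K_{j+1}$ is known. Assume also that for every principal $l>j$ we know which components are linked to level $l$, and that these carry fine marks of the form $\iota_\Gamma(U_i)$, with one cyclic subgroup $U_i\le T_i$ for each $i\in I_l$. Give every other giant component of level at least $j$ its coarse mark.

\emph{Correcting an element.} Let $x\in K_j$. We claim that some element of $xK_{j+1}$ preserves all marks, except possibly those on components linked to level $j$.

Take the principal levels $l>j$ in increasing order. By Lemma \ref{cyclic}(a), our element maps the family $(U_i)_{i\in I_l}$ to a family of $T_i$-conjugates of its members. By \eqref{scott} we can multiply it by an element of $M_l$, chosen independently on each class, so that it preserves the family. This does not change its action on $M_{l'}/M_{l'}'$ for $l'<l$. At the end all the fine marks are preserved.

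The coarse marks on components that are not large are preserved by all of $A$, since they are $G$-invariant and $A^\Gamma$ is tame. Finally, let $\Gamma$ be linked to a factor $T_i$ on a level less than $j$. Any $x\in K_j$ centralizes $T_i$, so it preserves $E_i$ and maps $E_\Gamma$ to $E_{\Gamma^x}$. The preimage of $E_\Gamma$ in $\Sigma$ is the group $D$ of $\Gamma$, which determines the coarse mark. This proves the claim.

The last argument also shows that $x$ preserves the coarse marks on the components linked to level $j$ whenever it preserves the family $(E_i)_{i\in I_j}$.

\emph{The first run.} Apply Lemma \ref{run}, and let $B$ be generated by its output and $K_{j+1}$. If $j$ is not principal, then $B=K_j$ by the claim. If $j$ is principal, then $B$ contains every element of $K_j$ that preserves $(E_i)_{i\in I_j}$. So $B$ satisfies the hypothesis of Lemma \ref{detect}.

\emph{The second run.} Suppose for the moment that $j$ is principal and that its type is known. Choose a component $\Gamma_0$ of level $j$, and the element $u$ of Section \ref{ideas} on it. This defines a cyclic subgroup $U_i\le E_i\cap T_i$ of the factor to which $\Gamma_0$ is linked. Using Lemma \ref{detect}, find the class of $\Gamma_0$, and compute $\iota_\Gamma(U_i)$ for each of its members. By Lemma \ref{cyclic}(a) these subgroups define isomorphic fine marks, and we put them in place of the coarse marks. Repeat until every component of level $j$ has been treated.

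Apply Lemma \ref{run} again, and let $B^*$ be generated by its output and $K_{j+1}$. By the claim, $B^*$ contains every element of $K_j$ that preserves $(U_i)_{i\in I_j}$. Hence $B^*\ge M_j'$, and $K_j=B^*M_j$ by Lemma \ref{cyclic}(a). Let $R\le K_j$ be generated by the $G$-conjugates of $B^*$. The intersection of $(R\cap M_j)/M_j'$ with $T_i$ contains $N_{T_i}(U_i)$ and is normalized by $G_i$. By Lemma \ref{cyclic}(c) it is $T_i$. Therefore $R\ge M_j$, and $R=K_j$.

\emph{Finding the type.} There are $O(\log n)$ possible types for level $j$. We can list them: $\PSL_d(k)$ is not tame if $d\ge d_0$, and otherwise it has polynomial order and we can inspect its $2$-generated subgroups. Perform the second run for each type, abandoning it if a step cannot be carried out. Every output lies in $K_j$, whether the type is correct or not. So $B$ and the $G$-conjugates of all outputs generate $K_j$ in every case.

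The group induced by $K_j'$ on a component of level $j$ now shows whether $j$ is principal and, if so, what its type is. In that case we keep the fine marks from the run with this type. This restores the induction hypothesis. There are fewer than $n$ levels, and each takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factors}]
By Step 1, the only composition factors of $A$ that are not tame are the groups $T_i$. This gives the first assertion. The alternating groups arise from $\AGL_1(q)$.

For the linear groups let $V=\F_k^d$ with $d\ge3$, and let $\Omega=V\oplus V$. Let $N$ consist of the maps $(x,y)\mapsto(x,y+xM)$ with $M$ an alternating matrix, and let $g\in\GL_d(k)$ act by $(x,y)\mapsto(xg,yg^{-\mathsf T})$. Let $C\le\GL_d(k)$ be a Singer cycle. The group $G$ generated by the translations, $N$ and $C$ is solvable. For $x\ne0$ the vectors $xM$ fill the hyperplane $x^\perp$. So the orbits of $NC$ are
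\[
\{0\},\qquad\{(0,y):y\ne0\},\qquad\{(x,y):x\ne0,\ x\cdot y=\lambda\}\quad(\lambda\in\F_k).
\]
They are invariant under $\GL_d(k)$. Hence $G^{(2)}$ permutes the fibres $\{x\}\times V$ through a group containing $\AGL_d(k)$.

The relation $(x-x')\cdot(y-y')=0$ is a union of orbitals. Through this relation, the fibre over $x'\ne x$ divides the fibre over $x$ into the cosets of $(x-x')^\perp$. A point $x'''$ lies in the affine span of $x,x',x''$ exactly when its partition is refined by the common refinement of the partitions for $x'$ and $x''$. So $G^{(2)}$ preserves affine lines and planes on the set of fibres, and acts there as a subgroup of $\AGaL_d(k)$. Thus $\PSL_d(k)$ is one of its composition factors.
\end{proof}

\section{Main result for primitive linear groups}\label{primitive}

It remains to prove Proposition \ref{prim}. We begin with an estimate for element orders.

\begin{lem}\label{orders}
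Let $N$ be a quasisimple group with a faithful absolutely irreducible module of dimension $m$ over $\F_k$. Every automorphism of $N/Z(N)$ has order $k^{O(m)}$. It has order $k^{O(m^{2/3})}$ unless $N$ is a classical group and the module is its natural module, up to automorphisms and extension of scalars.
\end{lem}
\begin{proof}
Put $T=N/Z(N)$. We may ignore finitely many groups $T$. If $T=\Alt(s)$, then $s\le m+2$ by \cite[Proposition 5.3.7]{KL}, and Landau's bound gives element orders $2^{O(\sqrt{s\log s})}$. If $T$ is of Lie type in a characteristic not dividing $k$, then $\log|\Aut(T)|=O(\log^2m)$ by \cite[Theorem 5.3.9]{KL}.

Let $T$ be of Lie type in the characteristic of $\F_k$, of untwisted rank $\ell$ over $\F_s$. By the Jordan decomposition and the order of the outer automorphism group, its automorphisms have order $s^{O(\ell)}$. By \cite[Proposition 5.4.6 and Remark 5.4.7]{KL}, there is an integer $e\ge1$ with $s\le k^e$ and $m\ge(\ell+1)^e$. If $e\ge2$, then $\ell e=O(m^{2/3})$. If $e=1$, then $\ell<m$, and $\ell=O(\sqrt m)$ unless the module is natural \cite[Proposition 5.4.11]{KL}.
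\end{proof}

\begin{proof}[Proof of Proposition \ref{prim}]
Put $q=|V|=p^f$ and $A=L^{(2)}$. We may assume that $q$ is large. We use the structure of solvable primitive linear groups \cite{Su,MW}. There is a subfield $\F\subseteq\End(V)$ normalized by $H$ such that, with $e=\dim_{\F}V$ and $C=H\cap\F^*$,
\begin{equation}\label{supr}
|H:C|\le fe^7,\qquad |C_V(g)|\le q^{3/4}\quad(1\ne g\in H).
\end{equation}

\emph{Small groups.} Suppose that $|H|<q^{1/8}/2$. We show that $A=L$, by a count similar to the one in \cite{PV17}. By \eqref{supr}, $H$ has a regular orbit $v^H$. Let $a\in A$ fix $0$ and $v$. For each $w\in V$ there are $g,g'\in H$ with $w^a=wg$ and $w^a-v=(w-v)g'$, so that
\[
w(g-g')=v-vg'.
\]
If $g=g'$, then $g'$ fixes $v$, so $g=1$ and $w^a=w$. Each pair $g\ne g'$ accounts for at most $q^{3/4}$ vectors $w$. Hence $a$ moves fewer than $q/4$ points.

Suppose that $w^a\ne w$. Every fixed point $x$ of $a$ satisfies $w^a-x=(w-x)g$ for some $1\ne g\in H$. So $a$ has at most $|H|q^{3/4}<q/4$ fixed points, a contradiction. Thus $a=1$, and the stabilizer of $0$ in $A$ has order $|v^H|=|H|$.

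\emph{Large groups.} Now let $|H|\ge q^{1/8}/2$. Then \eqref{supr} shows that $e$ is bounded. So the cyclic group $C$ has index $O(f)$ in $H$, and $|C|\ge q^{1/9}$. It acts semiregularly on the nonzero vectors.

The group $A$ is primitive and not $2$-transitive. If it were not affine, then (F4) would give a decomposition $V=V_1\oplus\dots\oplus V_l$ with $l>1$ whose summands are permuted by $H$. Hence $A=V\rtimes A_0$, where $A_0\ge H$ is a primitive linear group with the same orbits as $H$. In particular,
\begin{equation}\label{sizes}
\text{every nonzero $A_0$-orbit has size between $|C|$ and $O(f)|C|$.}
\end{equation}

Let $\K$ be a maximal subfield of $\End(V)$ normalized by $A_0$. Put $k=|\K|$ and $d=\dim_{\K}V$. We show that $d$ is bounded; suppose that it is large.

Let $X=A_0\K^*$ and $X^0=C_X(\K)$. By Clifford's theorem, every normal subgroup of $X$ between $\K^*$ and $X^0$ generates a simple algebra. Its centre is $\K$, by maximality. This gives the usual description of the generalized Fitting subgroup,
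\[
F^*(X^0)=\K^*N_1\cdots N_l.
\]
The $N_i$ commute pairwise and are permuted by $X$. The module $V$ is a multiple of a tensor product of absolutely irreducible $\K N_i$-modules of dimensions $m_i\ge2$. So $\prod_im_i\le d$ and $l\le\log d$. Each $N_i$ is either quasisimple, or a group of prime power order with $N_i/Z(N_i)$ elementary abelian of order $m_i^2$. In the second case its automorphisms have order at most $m_i^2$ on $N_i/Z(N_i)$. An element of $X^0$ acting trivially on $F^*(X^0)/\K^*$ lies in the Fitting subgroup, and has order at most $d$ modulo scalars.

Suppose that none of the $N_i$ is a classical group acting naturally with $m_i>d^{2/3}$. By Lemma \ref{orders}, every element of $X^0/\K^*$ has order at most
\[
l!\cdot d\cdot k^{O(d^{2/3}\log d)}.
\]
But a generator of $C\cap X^0$ has order at least $k^{d/9-1}/f$ modulo scalars, and $f\le d\log k$. This is impossible for large $d$.

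So one factor, say $N=N_1$, is classical of dimension $m>d^{2/3}$, with natural module $W=\F_{k_0}^m$. It is the only factor of such a large dimension, so $A_0$ normalizes it. As an $\F_pN$-module, $V=W\otimes\F_{k_0}^s$ for some $s\ge1$.

Suppose that $s\ge2$. The nonzero pure tensors are the vectors which generate irreducible $N$-submodules, so they form an $A_0$-invariant set. Hence $k_0^{ms/9}\le|C|\le k_0^{m+s}$, and $s\le10$. By Witt's theorem, $N$ has an orbit of size at least $k_0^{2m-O(1)}$ on independent pairs in $W$, and hence on tensors of rank $2$. This contradicts \eqref{sizes}.

Thus $V=W$. Since $A_0$ is not transitive on the nonzero vectors, $N$ is unitary or orthogonal. It has an orbit of size at least $q/k_0^2$, so $|C|\ge q/O(fk_0^2)$ by \eqref{sizes}. The group $C$ preserves the form up to scalars and field automorphisms. Its isometries therefore form a subgroup of order at least $q/O(f^2k_0^3)>\sqrt q+1$, contrary to Lemma \ref{isometry}. We have proved that $A\le\AGaL_d(k)$ with $d\le c$.

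\emph{The algorithm.} In the case of large groups, let $y$ generate the group of $f$th powers in $C$. It centralizes $\K$, and the field $\F_p[y]$ has at least $q^{1/10}$ elements. So the centralizer of $y$ in $\End(V)$ contains $\K$ and has at most $q^{10}$ elements.

By (F2) we can run through all $y\in H$ whose centralizer in $\End(V)$ has at most $q^{10}$ elements. For each of them we run through the subfields of this centralizer over which $V$ has dimension at most $c$; every such field is generated by one element. For each field we list the semilinear maps, and keep those that preserve every $H$-orbit. Together with $L$, these maps generate $A$ in both cases.
\end{proof}

\end{document}
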